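\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\one}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bbh}{{\mathbb H}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\E}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\esd}{{\rm ESD}}
\newcommand{\eesd}{{\rm EESD}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{Diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Optimal bounds for inhomogeneous random graphs]{Optimal Wasserstein Bounds for the Spectra of\\ Adjacency and Laplacian Matrices of\\ Inhomogeneous Erd\H{o}s-R\'enyi Random Graphs}
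\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random graph on $N$ vertices whose edges are present independently with arbitrary probabilities $p_{ij}$. We show that the empirical spectral distributions of its adjacency matrix and of its Laplacian matrix (with the expected degrees removed), taken without any rescaling, are within a universal constant, in expected Wasserstein distance, of deterministic measures given by Dyson equations. No assumption is made on the $p_{ij}$, and the order of the bound is optimal. As a consequence, the scaling limits found by Chakrabarty, Hazra, den Hollander and Sfragara for $p_{ij}=\vep_Nf(\frac iN,\frac jN)$ with $f$ continuous extend to integrable kernels. For Lipschitz $f$ both limits are approached at rate $(N\vep_N)^{-1/2}+\vep_N$, and for the Laplacian this rate is exact. We also describe the limit for the Laplacian by an integral equation, and determine the singular parts of both limits.
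\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

When the degrees of an Erd\H{o}s-R\'enyi random graph diverge, the rescaled spectrum of its adjacency matrix follows the semicircle law, and that of its centered Laplacian follows the free convolution of the semicircle law with a Gaussian, a measure first found in \cite{BDJ}. Chakrabarty, Hazra, den Hollander and Sfragara \cite{CHHS} treated the \emph{inhomogeneous} graph with edge probabilities $\vep_Nf(\frac iN,\frac jN)$, where $f$ is continuous, $\vep_N\to0$ and $N\vep_N\to\infty$. They proved that both spectra have deterministic limits. Continuity can be relaxed to convergence in the cut norm of uniformly bounded kernels; see \cite{Zhu} for the adjacency matrix and \cite{CH} for the Laplacian. These results give no rate of convergence, and for general $f$ they describe the limit for the Laplacian only through its moments.

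There are two kinds of quantitative results. Local laws reach very fine scales, but need a mean-field structure; see \cite{AEK1} for Wigner-type matrices, \cite{HL} for the Laplacian of the homogeneous graph, and \cite{BCHHK} for its adjacency matrix. For \emph{arbitrary} edge probabilities, the closest results that we know are those of Bandeira, Boedihardjo and van Handel \cite{BBvH}, who compare a Gaussian matrix with a free model, and of Brailovskaya and van Handel \cite{BvH}, who compare a sum of independent matrices with a Gaussian matrix (see also \cite{Tropp}). For an adjacency matrix with maximal expected degree $d$, their errors for the location of the spectrum are of order $d^{1/4}$ and $d^{1/3}$, up to powers of $\log N$, and their errors for the resolvent also grow like a power of $d$. The comparison with the free model is not informative for the Laplacian, whose diagonal entries have large variance.

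In the present paper we show that, for the spectral distribution of either matrix, the error is bounded by a \emph{universal constant}. This holds for every $N$ and all edge probabilities, so the graph may be sparse, dense, or sparse in some parts and dense in others. Since the spectrum typically has width $\sqrt d$, the relative error is $d^{-1/2}$, as in the Berry-Esseen theorem. The proof uses no stability estimate for the Dyson equation. We interpolate log-determinants, and control the errors by quantities such as the imaginary part of the trace of the resolvent, whose integral along a horizontal line is always $\pi N$.

Theorems~\ref{t.adj}--\ref{t.ac} are stated in the rest of this section. Section~\ref{sec:preps} contains the approximation lemmas. The results for fixed $N$ are proved in Section~\ref{sec:proofs} and the scaling results in Section~\ref{sec:scaling}. Section~\ref{sec:appl} gives two applications, and Appendix~\ref{sec:facts} lists some auxiliary facts.

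\subsection{Setting}

Let $P=(p_{ij})$ be a symmetric $N\times N$ matrix with entries in $[0,1]$ and zero diagonal. Each pair $e=\{i,j\}$ is an edge with probability $p_e=p_{ij}$, independently of the other pairs. Let $A$ be the adjacency matrix and $\Delta=A-\diag(A\one)$ the Laplacian, and put
\[
D=-\diag(P\one),\qquad X=A-P,\qquad L=X-\diag(X\one).
\]
Thus $A=P+X$ and $\Delta-D=P+L$. The variance profile is $S=(s_{ij})$ with $s_{ij}=p_{ij}(1-p_{ij})$. We write $d_i=\sum_js_{ij}$, and $\bar d$ and $d_*$ for the average and the maximum of the $d_i$. Let $Z,Z_1,\ldots,Z_N$ be standard Gaussians, independent of each other and of the graph, and let
\[
V=\diag\bigl(\sqrt{d_1}Z_1,\ldots,\sqrt{d_N}Z_N\bigr).
\]

We write $\esd$ for the empirical spectral distribution and $\eesd$ for its expectation. A measure $\rho$ on $\R$ has distribution function $F_\rho$ and Stieltjes transform $g_\rho(z)=\int(x-z)^{-1}\rho(dx)$, where $z=u+\ii\eta$ lies in the upper half-plane $\bbh$. The Wasserstein distance is
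\[
W(\rho,\rho')=\int_\R|F_\rho-F_{\rho'}|\,du=\sup_{\psi\ 1\text{-Lipschitz}}\int\psi\,d(\rho-\rho'),
\]
and $W_2\ge W$ is its quadratic version. The letter $C$, and the constants implicit in $O(\cdot)$, denote \emph{universal} constants that may change from line to line.

Let $\Gamma$ be a law on real symmetric $N\times N$ matrices with finite first moment. The \emph{Dyson equation} for $m=m(z)\in\bbh^N$ is
\begin{equation}
\label{eq.dyson}
m_i=\int\bigl[B-\diag(z\one+Sm)\bigr]^{-1}_{ii}\,\Gamma(dB),\qquad1\le i\le N.
\end{equation}
Equations of this type go back to \cite{Pastur,Shl}. By Lemma~\ref{l.dyson} there is a unique solution, and $N^{-1}\sum_im_i$ is the Stieltjes transform of a probability measure $\mu[\Gamma,S]$. We write $\mu[B,S]$ when $\Gamma=\delta_B$. When $B$ is diagonal and $\Gamma$ is the law of $B+V$, we write $\nu[B,S]$, and \eqref{eq.dyson} becomes
\[
m_i=\E\Bigl[\bigl(B_{ii}+\sqrt{d_i}\,Z-z-(Sm)_i\bigr)^{-1}\Bigr].
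\]

\subsection{Approximation for fixed $N$}

The first theorem covers the adjacency matrix, which is the case $B=P$.

\begin{theorem}
\label{t.adj}
For every $N$, every $P$ and every real symmetric matrix $B$,
\begin{equation}
\label{eq.adj}
W\bigl(\eesd(B+X),\mu[B,S]\bigr)\le C,
\end{equation}
and, for $\eta\ge20$,
\begin{equation}
\label{eq.local}
\bigl|g_{\eesd(B+X)}(z)-g_{\mu[B,S]}(z)\bigr|\le C\eta^{-2}\,\Im g_{\mu[B,S]}(z).
\end{equation}
If $\max_{i,j}|B_{ij}|\le1$, then also $\E\,W(\esd(B+X),\mu[B,S])\le C$.
\end{theorem}

The second theorem covers $\Delta-D$, which is the case $B=P$, and $\Delta-\E\Delta$, which is the case $B=0$.

\begin{theorem}
\label{t.lap}
For every $N$, every $P$ and every real symmetric matrix $B$,
\begin{equation}
\label{eq.lap}
W\bigl(\eesd(B+L),\E\,\mu[B+V,S]\bigr)\le C.
\end{equation}
If $\max_{i,j}|B_{ij}|\le1$, then also $\E\,W(\esd(B+L),\E\,\mu[B+V,S])\le C$. If $B$ is diagonal, then $\E\,\mu[B+V,S]$ may be replaced by $\nu[B,S]$ in both statements.
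\end{theorem}

Neither bound can be replaced by one that tends to zero as the average degree grows.

\begin{theorem}
\label{t.sharp}
{\rm(a)} If $\max_ep_e\le\frac14$ and $d_*\ge1$, then $W(\eesd(L),\rho)\ge10^{-4}(\bar d/d_*)^2$ for every symmetric probability measure $\rho$, and in particular for $\rho=\nu[0,S]$.

{\rm(b)} There are a constant $c_0>0$ and matrices $P$ with $\bar d$ arbitrarily large such that $W(\eesd(X),\mu[0,S])\ge c_0$.
\end{theorem}

\subsection{Scaling}

A \emph{kernel} is a symmetric integrable function $f\colon[0,1]^2\to[0,\infty)$. Put $(S_fh)(x)=\int_0^1f(x,y)h(y)\,dy$ and $d_f=S_f1$. For $\kappa\in\{0,1\}$, consider the equation
\begin{equation}
\label{eq.kernel}
m(x)=\E\Bigl[\Bigl(\kappa\sqrt{d_f(x)}\,Z-z-(S_fm)(x)\Bigr)^{-1}\Bigr]\qquad\text{for a.e.\ }x\in[0,1].
\end{equation}
By Lemma~\ref{l.kernel} it has a unique bounded solution with values in $\bbh$, and $\int_0^1m(x)\,dx$ is the Stieltjes transform of a probability measure. We call this measure $\mu_f$ if $\kappa=0$ and $\nu_f$ if $\kappa=1$. The \emph{step kernel} of an $N\times N$ matrix takes the value of the $(i,j)$ entry on the $(i,j)$ cell of the regular $N\times N$ grid. The cut norm is $\|h\|_\square=\sup_{I,J}|\int_{I\times J}h|\le\|h\|_1$.

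Let $P=P_N$ now depend on $N$, let $\vep_N>0$ satisfy $N\vep_N\to\infty$, and define
\[
\mathcal E^A_N=\E\,W\Bigl(\esd\bigl((N\vep_N)^{-1/2}A\bigr),\mu_f\Bigr),\qquad
\mathcal E^\Delta_N=\E\,W\Bigl(\esd\bigl((N\vep_N)^{-1/2}(\Delta-D)\bigr),\nu_f\Bigr).
\]

\begin{theorem}
\label{t.scaling}
{\rm(a)} Suppose that the step kernel $f_N$ of $P_N/\vep_N$ converges in cut norm to a kernel $f$, and that $\sum_{i,j}p_{ij}^2=o(N^2\vep_N)$. Then $\mathcal E^A_N\to0$ and $\mathcal E^\Delta_N\to0$.

{\rm(b)} Suppose that $p_{ij}=\vep_Nf(\frac iN,\frac jN)$ for $i\ne j$, where $f\not\equiv0$ is a Lipschitz kernel and $\vep_N\to0$. Put $\tau_N=(N\vep_N)^{-1/2}+\vep_N$. There are constants $c_f,C_f\in(0,\infty)$ such that, for large $N$,
\[
\mathcal E^A_N\le C_f\,\tau_N,\qquad c_f\,\tau_N\le\mathcal E^\Delta_N\le C_f\,\tau_N.
\]
\end{theorem}

Part (a) contains the two convergence statements of \cite[Theorems 1.1 and 1.2]{CHHS}. The limits obtained there are therefore $\mu_f$ and $\nu_f$.

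\subsection{Absolute continuity}

It is shown in \cite{CHHS} that $\mu_f$ is absolutely continuous when $\min f>0$. Our last theorem gives necessary and sufficient conditions for both limits. For a Borel set $I\subseteq[0,1]$, let $|I|$ be its Lebesgue measure and $\mathcal N(I)=\{y\colon\int_If(x,y)\,dx>0\}$.

\begin{theorem}
\label{t.ac}
Let $f$ be a kernel.

{\rm(a)} On $\R\setminus\{0\}$ the measure $\mu_f$ has a density that is at most $2/(\pi|u|)$, and
\[
\mu_f(\{0\})=\max_I\bigl(|I|-|\mathcal N(I)|\bigr).
\]
Hence $\mu_f$ is absolutely continuous if and only if $|\mathcal N(I)|\ge|I|$ for all $I$.

{\rm(b)} The measure $\nu_f$ is the sum of $|\{d_f=0\}|\,\delta_0$ and an absolutely continuous measure whose density is at most $\int_{\{d_f>0\}}(2\pi d_f(x))^{-1/2}dx$.
\end{theorem}

\begin{remark}
{\rm For bounded kernels, a density bound as in (a) is known from \cite{AEK2}. For finitely many types, the atom is described in \cite{MSY,KR}. Part (a) extends these results to integrable kernels.}
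\end{remark}

\begin{remark}
{\rm Theorem~\ref{t.adj} is optimal as a bound for all $P$. We do not claim that it is sharp for each $P$, and we expect a faster rate for the adjacency matrix when, for instance, $f$ is constant and $\vep_N$ is small. Unlike \cite{BBvH,BvH}, we obtain no information on extreme eigenvalues.}
\end{remark}

\section{Preparatory approximations}
\label{sec:preps}

Unless stated otherwise, $\eta\ge10$ in this section. For a real symmetric matrix $H$ and a probability measure $\rho$, put
\[
G=(H-z)^{-1},\qquad\phi(H)=\Tr\log(H-z),\qquad U_\rho(z)=\int\arg(x-z)\,\rho(dx),
\]
with principal branches. Then $\Im\phi(H)=NU_{\esd(H)}$ and $\partial_z\phi(H)=-Ng_{\esd(H)}$. We will repeatedly use the Ward identity and its integral,
\begin{equation}
\label{eq.ward}
\sum_j|G_{ij}|^2=\eta^{-1}\Im G_{ii},\qquad\int_\R\Im G_{ii}\,du=\pi.
\end{equation}

\subsection{Smoothing}

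The first lemma is a smoothing inequality in the spirit of \cite{BGT}.

\begin{lemma}
\label{l.smooth}
For probability measures $\rho,\rho'$ and every interval $I\subseteq\R$,
\[
\int_I|F_\rho-F_{\rho'}|\,du\le30+\sum_{\eta\in\{10,20\}}\int_I|U_\rho-U_{\rho'}|(u+\ii\eta)\,du.
\]
\end{lemma}

\begin{proof}
Let $k_\eta(x)=\eta/(\pi(x^2+\eta^2))$, so that $(F_\rho*k_\eta)(u)=-U_\rho(u+\ii\eta)/\pi$. The function
\[
k(x)=2k_\eta(x)-k_{2\eta}(x)=\frac{6\eta^3}{\pi(x^2+\eta^2)(x^2+4\eta^2)}
\]
is a probability density with second moment $2\eta^2$. Hence $\|F_\rho-F_\rho*k\|_1\le\sqrt2\,\eta$, and likewise for $\rho'$. Take $\eta=10$ and use the triangle inequality.
\end{proof}

\subsection{Changing one edge}

Fix $H$ and $e=\{i,j\}$. Let $\be_1,\ldots,\be_N$ be the standard basis and $J_e=\be_i\be_j^\top+\be_j\be_i^\top$. For $y=(x,\alpha,\beta)\in\R^3$, with maximum norm $|y|$, put
\[
H^y=H+xJ_e+\alpha\,\be_i\be_i^\top+\beta\,\be_j\be_j^\top,
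\]
and let $G^y$ be its resolvent. Abbreviate
\begin{equation}
\label{eq.abc}
a=G_{ii},\qquad b=G_{jj},\qquad c=G_{ij},\qquad\delta=ab-c^2,\qquad w=|c|+|\delta|.
\end{equation}
Note that $|a|,|b|,|c|\le\frac1{10}$, $|\delta|\le\frac1{100}$ and $|ab|\le w$. A $2\times2$ determinant gives
\begin{equation}
\label{eq.Q}
Q(y)=\frac{\det(H^y-z)}{\det(H-z)}=1+\alpha a+\beta b+2xc+(\alpha\beta-x^2)\delta,
\end{equation}
and differentiating $\log Q$ gives
\begin{equation}
\label{eq.Gy}
G^y_{ij}=\frac{c-x\delta}{Q(y)},\qquad G^y_{ii}=\frac{a+\beta\delta}{Q(y)}.
\end{equation}

\begin{lemma}
\label{l.edge}
{\rm(i)} For all $y$, $|Q(y)|^{\pm1}\le(1+|y|)^2$.

{\rm(ii)} If $|y|\le1$, then $|Q(y)-1|\le\frac12$ and $\phi(H^y)-\phi(H)=\log Q(y)$. Moreover, for $\psi\in\R^N$, the numbers $\Im\psi^\top G^y\psi$ and $\Im\psi^\top G\psi$ differ by a factor at most $2$.

{\rm(iii)} Let $y$ be random with $\E x=0$ and $\E x^2=s\le1$. Suppose that either $|y|\le1$ a.s., or $y=(x,0,0)$ with $x$ Gaussian. Then $s\,w^2\le C\,\E|G^y_{ij}|^2$.
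\end{lemma}

\begin{proof}
The matrix $M=H^y-H$ has rank at most $2$ and norm at most $2|y|$, and both resolvents have norm at most $\frac1{10}$. We have $Q=\det({\rm Id}+MG)$ and $1/Q=\det({\rm Id}-MG^y)$. This gives (i) and the first two claims of (ii). The last claim of (ii) follows from $\Im\psi^\top G\psi=\eta\|G\psi\|^2$, $G^y=({\rm Id}-G^yM)G$ and $G=({\rm Id}+GM)G^y$.

If $|y|\le1$, then (i) and \eqref{eq.Gy} give
\[
16\,\E|G^y_{ij}|^2\ge\E|c-x\delta|^2=|c|^2+s|\delta|^2\ge\tfrac12sw^2.
\]
In the Gaussian case, argue in the same way on the symmetric event $\{|x|\le\sqrt s\}$.
\end{proof}

Each random matrix $H$ below is obtained by adding an independent perturbation $y_e$ at every pair $e$. We write $H^e$ for $H$ without the perturbation at $e$. \emph{From now on $a,b,c,\delta$ and $w=w_e$ refer to $H^e$, while $G$ refers to $H$.} The law of $y_e$ will always be a mixture of laws as in (iii) with $s=s_e$. Hence \eqref{eq.ward} gives
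\begin{equation}
\label{eq.bessel}
\sum_js_{ij}\,\E w_{ij}^2\le C\eta^{-1}\,\E\,\Im G_{ii},\qquad1\le i\le N.
\end{equation}

\subsection{Gaussianisation}

Let $Y=\sum_eY_eJ_e$, where the $Y_e$ are independent centered Gaussians with variances $s_e$. For $t\in[0,1]$, let $(\theta_e)$ be i.i.d.\ Bernoulli variables with mean $t$, independent of everything else. We use Lindeberg's replacement method, as in \cite{Cha,CHHS}, but replace the edges in random order so that \eqref{eq.bessel} can be applied.

\begin{lemma}
\label{l.gauss}
Let $H_t=B+\sum_e[(1-\theta_e)X_e+\theta_eY_e]J_e$. Then
\[
|\partial_t\,\E\phi(H_t)|\le CN\eta^{-1}\,\Im g_{\eesd(H_t)}(z).
\]
\end{lemma}

\begin{proof}
Put $\psi_e(x)=\phi(H_t^e+xJ_e)$. Then $\partial_t\E\phi(H_t)=\sum_e\E[\psi_e(Y_e)-\psi_e(X_e)]$. With $Q=1+2xc-x^2\delta$, Lemma~\ref{l.edge}(i) gives
\[
|\psi_e'''(x)|=\bigl|2(Q')^3Q^{-3}-3Q'Q''Q^{-2}\bigr|\le C(1+|x|)^9w_e^2.
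\]
The first two moments of $X_e$ and $Y_e$ agree. Also $\E|X_e|^3\le s_e$ and $\E[|Y_e|^3(1+|Y_e|)^9]\le Cs_e$. By Taylor's formula, the term of $e$ is at most $Cs_e\E w_e^2$ in modulus. Now apply \eqref{eq.bessel}.
\end{proof}

\subsection{The Dyson equation}

In the next lemma $\eta>0$ is arbitrary, and $S$ is any symmetric matrix with non-negative entries. For a solution $m$ of \eqref{eq.dyson}, put
\[
\omega=z\one+Sm,\qquad v=\Im m,\qquad R=(B-\diag\omega)^{-1},
\]
and define
\[
T_{ij}=\int|R_{ij}|^2d\Gamma,\qquad\hat T_{ij}=\int R_{ij}^2\,d\Gamma,\qquad
\Theta=\sum_{n\ge0}S(TS)^n,\qquad\hat\Theta=\sum_{n\ge0}S(\hat TS)^n,
\]
\[
\Phi(\Gamma,S)=\int\Tr\log(B-\diag\omega)\,\Gamma(dB)+\tfrac12m^\top Sm.
\]
The fixed point argument below is that of \cite{HRS}, and the use of the imaginary part of the equation to control $TS$ follows \cite{AEK2}.

\begin{lemma}
\label{l.dyson}
Equation \eqref{eq.dyson} has a unique solution, and each $m_i$ is the Stieltjes transform of a probability measure. The series above converge, $|\hat\Theta_{ij}|\le\Theta_{ij}$, and
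\begin{equation}
\label{eq.ward2}
(T+T\Theta T)\one=v/\eta.
\end{equation}
If all $s_{ij}\le1$, then $\Theta_{ii}\le\Im\omega_i/\eta$. Furthermore,
\[
\partial_z\Phi=-Ng_{\mu[\Gamma,S]},\qquad\Im\Phi=NU_{\mu[\Gamma,S]}.
\]
\end{lemma}

\begin{proof}
For any $\omega\in\bbh^N$, the matrix $R$ is symmetric, $\|R\|\le1/\min_i\Im\omega_i$, and $\Im R_{ii}=\sum_j|R_{ij}|^2\Im\omega_j$. Consider the holomorphic map $\omega\mapsto z\one+S(\int R_{ii}\,d\Gamma)_i$ on the domain
\[
\bigl\{\omega\colon\ \Im\omega_i>\eta/2\text{ and }|\omega_i-z|<1+2\max_k(S\one)_k/\eta\text{ for all }i\bigr\}.
\]
It maps this domain strictly into itself, and every solution of \eqref{eq.dyson} gives a fixed point in the domain. Fact~\ref{f.EH} yields existence and uniqueness.

The imaginary part of \eqref{eq.dyson} reads $v=\eta T\one+TSv$. Since $v$ and $T\one$ have positive entries, $TS$ has spectral radius less than $1$, and $\sum_{n\ge0}(TS)^nT\one=v/\eta$. This is \eqref{eq.ward2}. The claims about $\hat\Theta$ follow from $|\hat T_{ij}|\le T_{ij}$. If all $s_{ij}\le1$, then each column of $S$ is at most $\one$, so
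\[
\Theta_{ii}\le1+\Bigl(S\sum_{n\ge0}(TS)^nT\one\Bigr)_i=1+\frac{(Sv)_i}\eta=\frac{\Im\omega_i}\eta.
\]

The Jacobian in $m$ of the right-hand side of \eqref{eq.dyson} is $\hat TS$. By the implicit function theorem, $m$ is holomorphic in $z$ and smooth in $S$, in $B$ when $\Gamma=\delta_B$, and along line segments of laws $\Gamma$. Since $\omega_i=z+o(1)$ as $\eta\to\infty$, we have $-\ii\eta\,m_i(\ii\eta)\to1$. So $m_i$ is the Stieltjes transform of a probability measure.

By \eqref{eq.dyson}, the expression defining $\Phi$ is stationary in $m$. \emph{First derivatives of $\Phi$ may therefore be computed with $m$ frozen.} In particular $\partial_z\Phi=-\sum_im_i$. Thus $\Im\Phi$ and $NU_{\mu[\Gamma,S]}$ have the same gradient, and both tend to $-N\pi/2$ as $z\to\ii\infty$.
\end{proof}

Interpolation between a Gaussian matrix and its free model is used in \cite{CGP,BBvH}. We carry it out for $\Phi$, where the error can be summed exactly by \eqref{eq.ward2}. In Lemmas~\ref{l.free} and \ref{l.average}, $S$ may be any symmetric matrix with entries in $[0,1]$ and zero diagonal.

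\begin{lemma}
\label{l.free}
Let $h_t=\E\,\Phi(\delta_{B+\sqrt tY},(1-t)S)$ and $\rho_t=\E\,\mu[B+\sqrt tY,(1-t)S]$. Then
\[
|\partial_th_t|\le N\eta^{-1}\,\Im g_{\rho_t}(z),\qquad0<t<1.
\]
\end{lemma}

\begin{proof}
All the quantities of Lemma~\ref{l.dyson} refer to the pair $(\delta_{B+\sqrt tY},(1-t)S)$. Let $\partial_e$ be the derivative in the direction $J_e$ of the matrix argument. Freezing $m$, we get $\partial_e\Phi=2R_{ij}$, while the derivative of $\Phi$ in the direction $J_e$ of the variance profile is $-m_im_j$. Gaussian integration by parts gives
\[
\partial_th_t=\sum_{e=\{i,j\}}s_e\,\E\bigl[\partial_eR_{ij}+m_im_j\bigr].
\]
Put $q_k=R_{ki}R_{kj}$. From $\partial_eR=-RJ_eR+R\diag(\partial_e\omega)R$ we obtain $\partial_em=-2q+\hat T\partial_e\omega$, and hence $\partial_e\omega=-2\hat\Theta q$. Consequently,
\[
\partial_eR_{ij}+m_im_j=-R_{ij}^2-2q^\top\hat\Theta q.
\]
Since $|q_kq_l|\le\frac12(T_{ik}T_{lj}+T_{il}T_{kj})$ and $\Theta$ is symmetric, $|q^\top\hat\Theta q|\le(T\Theta T)_{ij}$. By \eqref{eq.ward2} all these derivatives are bounded, which justifies the integration by parts, and
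\[
|\partial_th_t|\le\E\sum_{i\ne j}(T+T\Theta T)_{ij}\le\eta^{-1}\,\E\sum_iv_i.\qedhere
\]
\end{proof}

\subsection{Decoupling}

The diagonal of $L$ is determined by its off-diagonal part. We show that making the two independent costs only a constant. Qualitative decoupling lemmas appear in \cite{BDJ,CHHS}.

\begin{lemma}
\label{l.decouple}
For every real symmetric $B$, $W\bigl(\eesd(B+L),\eesd(B+X+V)\bigr)\le C$.
\end{lemma}

\begin{proof}
The proof has four steps.

\medskip\noindent
{\bf 1.\ Interpolation.}
Let $\zeta_1,\ldots,\zeta_N$ be independent copies of the variable $\zeta$ of Fact~\ref{f.score}. For $e=\{i,j\}$, let $X_{e,i}$ and $X_{e,j}$ be independent copies of $X_e$. Let $H_t$ be the matrix obtained from $B+\diag(\zeta_1,\ldots,\zeta_N)$ by adding, at each $e$, the perturbation
\[
y_e=\begin{cases}(X_e,-X_e,-X_e),&\theta_e=0,\\(X_e,-X_{e,i},-X_{e,j}),&\theta_e=1.\end{cases}
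\]
Then $H_0=B+L+\diag(\zeta_i)$ and $H_1=B+X+V'+\diag(\zeta_i)$, where $V'$ is diagonal with entries $V'_{ii}=-\sum_{e\ni i}X_{e,i}$. These entries are independent of each other and of $X$. By Fact~\ref{f.esseen}, $V'$ can be coupled with $V$, independently of $X$, so that $\E|V'_{ii}-V_{ii}|\le1$. Also $\E|\zeta_i|\le\frac32$. By Fact~\ref{f.HW} and Lemma~\ref{l.smooth}, it suffices to prove that
\begin{equation}
\label{eq.goal}
\int_\R\bigl|\Im\,\partial_t\E\phi(H_t)\bigr|\,du\le CN\,t^{-1/2},\qquad0<t<1.
\end{equation}

\medskip\noindent
{\bf 2.\ Expansion.}
We have $\partial_t\E\phi(H_t)=\sum_e\E\mathcal D_e$, where $\mathcal D_e$ is the conditional mean of $\log Q(y_e)$ given $H_t^e$ and $\theta_e=1$, minus that given $H^e_t$ and $\theta_e=0$. Pairs with $s_e=0$ do not contribute. By \eqref{eq.Q},
\[
Q(y)=(1+\alpha a)(1+\beta b)+2xc-x^2\delta-\alpha\beta c^2.
\]
Since $|ab|\le w$, it follows for $|y|\le1$ that
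\begin{align*}
\log Q(y)={}&\log(1+\alpha a)+\log(1+\beta b)\\
&+(2xc-x^2\delta)\Bigl(1+\sum_{k\ge1}\bigl[(-\alpha a)^k+(-\beta b)^k\bigr]\Bigr)+O(|y|^2w^2).
\end{align*}
Terms that involve only one of $x,\alpha,\beta$ have the same mean in the two cases. Since $\E|y_e|^2\le3s_e$, we get
\begin{equation}
\label{eq.De}
\mathcal D_e=s_e\sum_{k\ge1}(\lambda_kc+\lambda_k'\delta)(a^k+b^k)+O(s_ew^2),
\end{equation}
where $s_e\lambda_k=-2\E X_e^{k+1}$ and $s_e\lambda_k'=\E X_e^{k+2}-s_e\E X_e^k$. The numbers $\lambda_k,\lambda'_k$ are real and at most $2$ in modulus.

\medskip\noindent
{\bf 3.\ Integration by parts on the diagonal.}
Let $\partial$ be the derivative with respect to the $(i,i)$ entry of $H_t^e$. Then $\partial a=-a^2$, $\partial c=-ac$ and $\partial b=-c^2$, so that $\partial\delta=-a\delta$. Hence
\[
\partial(a^{k-1}c)=-k\,a^kc,\qquad\partial(a^{k-1}\delta)=-k\,a^k\delta.
\]
This entry contains the summand $\zeta_i-\sum_{e'\ni i,\,e'\ne e}\theta_{e'}X_{e',i}$, and the variables $\zeta_i$ and $X_{e',i}$ occur nowhere else in $H_t^e$. Conditionally on $(\theta_{e'})_{e'\ne e}$, Fact~\ref{f.score} provides a real random variable $\xi_{e,i}$, independent of $y_e$ and not depending on $z$, such that
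\[
\E[a^kc]=k^{-1}\E[\xi_{e,i}\,a^{k-1}c],\qquad\E[a^k\delta]=k^{-1}\E[\xi_{e,i}\,a^{k-1}\delta].
\]
By Fact~\ref{f.thin}, $\E\xi_{e,i}^2\le C/(1+td_i)$. The same holds with $j$ and $b$ in place of $i$ and $a$. Put
\[
\xi_e=\xi_{e,i}+\xi_{e,j},\qquad\bar\xi_e=|\xi_{e,i}|+|\xi_{e,j}|,\qquad r_e=|a|+|b|+|c|.
\]
Then
\begin{equation}
\label{eq.xi}
\sum_es_e\E\bar\xi_e^2\le C\sum_i\frac{d_i}{1+td_i}\le\frac{CN}t,
\end{equation}
and \eqref{eq.De} becomes
\begin{equation}
\label{eq.De2}
\E\mathcal D_e=s_e\E\bigl[\xi_e(\lambda_1c+\lambda_1'\delta)\bigr]+O\bigl(s_e\E[w_e^2+\bar\xi_er_ew_e]\bigr).
\end{equation}

\medskip\noindent
{\bf 4.\ Summation over the edges.}
By \eqref{eq.Q}, $|Q(y_e)-1|\le C|y_e|r_e$. So \eqref{eq.Gy} shows that the resolvent of $H_t$ satisfies
\[
G_{ij}=c-X_e\delta+O(|y_e|r_ew_e).
\]
Put $K_e=(\lambda_1s_e-\lambda_1'X_e)\xi_e$, and note that $\E[(s_e+|X_e|)|y_e|]\le Cs_e$. Averaging over $y_e$, we see that $\E[K_eG_{ij}]$ equals the first term of \eqref{eq.De2}, up to an error of the same form as the second. With $K=\sum_eK_eJ_e$, this gives
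\begin{equation}
\label{eq.three}
\partial_t\E\phi(H_t)=\tfrac12\E\Tr(KG)+O\Bigl(\sum_es_e\E w_e^2+\sum_es_e\E[\bar\xi_er_ew_e]\Bigr).
\end{equation}
The matrix $K$ is real symmetric and does not depend on $z$, and $\E\|K\|_{\rm HS}^2\le CN/t$ by \eqref{eq.xi}. Expanding $G$ in an eigenbasis, we find that
\[
\E\int_\R|\Im\Tr(KG)|\,du\le\pi\,\E\|K\|_{\rm tr}\le\pi\sqrt N\,\E\|K\|_{\rm HS}\le CNt^{-1/2}.
\]
By \eqref{eq.bessel} and \eqref{eq.ward}, $\int\sum_es_e\E w_e^2\,du\le CN$. By \eqref{eq.ward}, $\int r_e^2\,du\le C$ for every realization, so \eqref{eq.xi} gives $\int\sum_es_e\E[\bar\xi_e^2r_e^2]\,du\le CN/t$. By the Cauchy-Schwarz inequality, the last sum in \eqref{eq.three} has integral at most $CNt^{-1/2}$. This proves \eqref{eq.goal}.
\end{proof}

\subsection{Averaging the diagonal}

For diagonal $B$, the average over $V$ can be moved inside the Dyson equation.

\begin{lemma}
\label{l.average}
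If $B$ is diagonal, then $W(\E\,\mu[B+V,S],\nu[B,S])\le C$.
\end{lemma}

\begin{proof}
Let $\gamma_k$ be the law of $B_{kk}+V_{kk}$. In the product law $\gamma_1\otimes\cdots\otimes\gamma_N$ on diagonal matrices, we replace the factors one at a time by point masses at independent samples. Consider step $i$, with the other factors fixed, and let $x$ be the sample from $\gamma_i$. For $\tau\in[0,1]$, let $\Phi_\tau$ be the value of $\Phi$ when the $i$-th factor is $(1-\tau)\gamma_i+\tau\delta_x$. Freezing $m$, we get
\[
\partial_\tau\Phi_\tau=\log(x-\omega_i)-\int\log(x'-\omega_i)\,\gamma_i(dx').
\]
At $\tau=0$ the vector $\omega$ does not depend on $x$, so this derivative has mean zero.

Put $\Lambda=(x-\omega_i)^{-1}-\int(x'-\omega_i)^{-1}\gamma_i(dx')$. Differentiating \eqref{eq.dyson} gives $\partial_\tau m=\Lambda\be_i+\hat T\partial_\tau\omega$, and hence $\partial_\tau\omega=\Lambda\hat\Theta\be_i$. Therefore $\partial_\tau^2\Phi_\tau=-\hat\Theta_{ii}\Lambda^2$. Since $|\hat\Theta_{ii}|\le\Im\omega_i/\eta$,
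\[
|\partial_\tau^2\Phi_\tau|\le\frac2\eta\Bigl(\Im\frac1{x-\omega_i}+\int\Im\frac1{x'-\omega_i}\,\gamma_i(dx')\Bigr).
\]
For each real $x'$, the function $z\mapsto(x'-\omega_i(z))^{-1}$ maps $\bbh$ into $\bbh$ and is asymptotic to $-1/z$ at $\ii\infty$. It is thus the Stieltjes transform of a probability measure, and its imaginary part has integral $\pi$. Taylor's formula now gives $\int|\E\Phi_1-\Phi_0|\,du\le2\pi/\eta$. Sum over the $N$ steps and apply Lemmas~\ref{l.dyson} and \ref{l.smooth}.
\end{proof}

\subsection{Concentration}

To pass from $\eesd$ to $\esd$ for the Laplacian, we need a Wegner-type estimate that is uniform in $B$.

\begin{lemma}
\label{l.wegner}
For every real symmetric $B$, the resolvent of $B+L$ satisfies $\E\,\Im G_{ii}\le C(1+d_i)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $e=\{i,j\}$ and $y=(x,-x,-x)$ with $|x|\le1$. By \eqref{eq.Q} and \eqref{eq.Gy},
\[
\frac{G^y_{ii}}a=\frac{1-xb+xc^2/a}{(1-xa)(1-xb)+2xc-x^2ab}.
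\]
By \eqref{eq.ward}, $|c^2/a|\le|c|^2/\Im a\le\frac1{10}$. Hence
\[
\arg G_{ii}^y-\arg a=-\Im\log(1-xa)+O\bigl(|x|(w+|c|^2/\Im a)\bigr).
\]
Moreover,
\[
-x\,\Im\log(1-xa)=x\int_0^x\frac{\Im a}{|1-\tau a|^2}\,d\tau\ge\tfrac12x^2\,\Im a.
\]
Take $x=X_{ij}$, which is centered and independent of $a,b,c$, and sum over $j$. Since $0<\arg G_{ii}<\pi$,
\[
\pi\sqrt{d_i}\ge\sum_j\E[X_{ij}\arg G_{ii}]\ge\sum_js_{ij}\,\E\Bigl[\tfrac12\Im a-Cw_{ij}-C\frac{|c|^2}{\Im a}\Bigr].
\]
By Lemma~\ref{l.edge}(ii), $\Im a\ge\frac12\Im G_{ii}$. By \eqref{eq.bessel} and the Cauchy-Schwarz inequality, $\sum_js_{ij}\E w_{ij}\le C\sqrt{d_i}$. By Lemma~\ref{l.edge}(ii)--(iii) and \eqref{eq.ward},
\[
\sum_js_{ij}\,\E\frac{|c|^2}{\Im a}\le C\,\E\sum_j\frac{|G_{ij}|^2}{\Im G_{ii}}\le C.
\]
Thus $d_i\,\E\,\Im G_{ii}\le C(1+\sqrt{d_i})$. Together with $\Im G_{ii}\le1$, this proves the claim.
\end{proof}

\begin{lemma}
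\label{l.conc}
Let $\max_{i,j}|B_{ij}|\le1$, and let $H=B+X$ or $H=B+L$. Then
\[
\E\,W(\esd(H),\eesd(H))\le C.
\]
\end{lemma}

\begin{proof}
Let $\eta\in\{10,20\}$ and $\varphi=\Im\phi(H)$. We first show, with the notation of Fact~\ref{f.var}, that
\begin{equation}
\label{eq.var}
\Var\,\varphi\le C\sqrt N\;\E\,\Im\Tr G.
\end{equation}
If $H=B+X$, then $|\nabla_e\varphi|\le Cw_e$ by \eqref{eq.Q}. So \eqref{eq.var} follows from Fact~\ref{f.var}, Jensen's inequality and \eqref{eq.bessel}.

Let $H=B+L$ and $\psi=\be_i-\be_j$. The derivative of $\varphi$ with respect to $X_e$ is $-\Im\psi^\top G\psi$. By Lemma~\ref{l.edge}(ii),
\[
|\nabla_e\varphi|\le C(\Im G_{ii}+\Im G_{jj}).
\]
Let $d_i'$ be the sum of $s_e$ over the pairs $e\ni i$ not revealed in $\mathcal F_t$. Absorbing the revealed pairs into $B$, we get from Lemma~\ref{l.wegner} that $\E[\Im G_{ii}\mid\mathcal F_t]\le C(1+d_i')^{-1/2}$. Since $d_i'$ is independent of $G$, Fact~\ref{f.thin} gives
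\[
\E\bigl[\E[\Im G_{ii}\mid\mathcal F_t]^2\bigr]\le C\,\E\bigl[(1+d_i')^{-1/2}\bigr]\,\E\,\Im G_{ii}\le\frac{C\,\E\,\Im G_{ii}}{\sqrt{1+(1-t)d_i}}.
\]
Fact~\ref{f.var} now gives $\Var\,\varphi\le C\sum_i\sqrt{d_i}\,\E\,\Im G_{ii}$, which implies \eqref{eq.var}.

In both cases the spectrum of $H$ lies in $I=[-3N,3N]$, and $\E\Tr H^2\le CN^2$. For real $\lambda$, the inequality $u^2\le2\lambda^2+2(u-\lambda)^2$ shows that
\[
\int_I(N+u^2)\,\Im\frac1{\lambda-z}\,du\le C(N+\lambda^2).
\]
Therefore, by \eqref{eq.var},
\[
\Bigl(\int_I\sqrt{\Var\,\varphi}\,du\Bigr)^2\le\int_\R\frac{du}{N+u^2}\int_I(N+u^2)\Var\,\varphi\,du\le C\bigl(N^2+\E\Tr H^2\bigr)\le CN^2.
\]
Since $\varphi=NU_{\esd(H)}$, the claim follows from Lemma~\ref{l.smooth} on the interval $I$.
\end{proof}

\section{Proof of Theorems \ref{t.adj}--\ref{t.sharp}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{t.adj}]
Follow the path of Lemma~\ref{l.free} from $\mu[B,S]$ to $\eesd(B+Y)$, and then the path of Lemma~\ref{l.gauss} backwards to $\eesd(B+X)$. This gives probability measures $\rho_t$ and holomorphic functions $h_t$, continuous in $t\in[0,2]$, such that
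\begin{equation}
\label{eq.path}
\Im h_t=NU_{\rho_t},\qquad\partial_zh_t=-Ng_{\rho_t},\qquad|\partial_th_t|\le CN\eta^{-1}\Im g_{\rho_t}\quad(\eta\ge10).
\end{equation}
Since $\int\Im g_{\rho_t}\,du=\pi$, we get $\int|U_{\rho_2}-U_{\rho_0}|\,du\le C$. Lemma~\ref{l.smooth} gives \eqref{eq.adj}, and Lemma~\ref{l.conc} gives the last claim of the theorem.

Let $\eta\ge20$. On the circle $|z'-z|=\eta/2$, Harnack's inequality gives $\Im g_{\rho_t}(z')\le3\,\Im g_{\rho_t}(z)$. Cauchy's estimate for $h_t-h_0$ on this circle and \eqref{eq.path} yield
\[
|g_{\rho_t}(z)-g_{\rho_0}(z)|\le C\eta^{-2}\int_0^t\Im g_{\rho_\tau}(z)\,d\tau.
\]
By Gronwall's lemma, $\Im g_{\rho_t}(z)\le C\,\Im g_{\rho_0}(z)$, and \eqref{eq.local} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.lap}]
Condition on $V$ and apply \eqref{eq.adj} with $B+V$ in place of $B$. By convexity of $W$,
\[
W\bigl(\eesd(B+V+X),\E\,\mu[B+V,S]\bigr)\le C.
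\]
Lemma~\ref{l.decouple} now gives \eqref{eq.lap}. The other claims follow from Lemmas~\ref{l.conc} and \ref{l.average}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sharp}]
(a) Write $L=\sum_eX_eL_e$ with $L_e=-(\be_i-\be_j)(\be_i-\be_j)^\top$. The trace of $L_{e_1}\cdots L_{e_n}$ is at most $2^n$ in modulus, and vanishes unless consecutive pairs intersect. The expectation of $X_{e_1}\cdots X_{e_n}$ vanishes if some pair occurs only once. Otherwise its modulus is at most the product of $s_e$ over the distinct pairs, of which there are at most $\lfloor n/2\rfloor$.

There are at most $n!$ patterns of coincidences among $e_1,\ldots,e_n$. For each pattern, sum over the distinct pairs in order of first appearance. The first contributes at most $Nd_*$, and each later one at most $2d_*$. Hence
\[
N^{-1}|\E\Tr L^n|\le n!\,2^n(2d_*)^{\lfloor n/2\rfloor}.
\]
Also $\E\Tr L=0$ and $\E\Tr L^3=-8\sum_es_e(1-2p_e)\le-2N\bar d$.

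The function $\psi(x)=\sin(tx)/t$ is odd and $1$-Lipschitz. For $8t^2d_*\le\frac12$, its power series gives
\[
W(\eesd(L),\rho)\ge\int\psi\,d\,\eesd(L)\ge\frac{t^2\bar d}3-2\sum_{k\ge2}(8t^2d_*)^k\ge\frac{t^2\bar d}3-256\,t^4d_*^2.
\]
The choice $t^2=\bar d/(1536\,d_*^2)$ gives the lower bound $\bar d^2/(9216\,d_*^2)$. Finally, $\nu[0,S]$ is symmetric, because $m(-\bar z)=-\overline{m(z)}$ by uniqueness.

(b) Let $N=4n$. Put $p_e=\frac12$ on a perfect matching of the first $2n$ vertices and on all pairs among the last $2n$ vertices, and $p_e=0$ otherwise. Both measures are equal mixtures of the measures of the two halves. For the first half these are $\frac12(\delta_{-1/2}+\delta_{1/2})$ and the semicircle law on $[-1,1]$. For the second half, the Dyson equation gives the semicircle law of variance $(2n-1)/4$. By \eqref{eq.local} at $z=20\ii$, both measures of the second half give mass $O(n^{-1/2})$ to $[-1,1]$. The test function $(\frac12-|x|)_+$ proves the claim for large $n$.
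\end{proof}

\section{Proof of Theorems \ref{t.scaling}--\ref{t.ac}}
\label{sec:scaling}

In this section $\eta>0$ is arbitrary. We write $\rho_f$ for $\mu_f$ if $\kappa=0$ and for $\nu_f$ if $\kappa=1$. We will use the following consequence of the AM-GM inequality, valid for $q\ge0$ and $k>0$:
\begin{equation}
\label{eq.schur}
\int q\,S_fq\le\int q^2\,\frac{S_fk}k.
\end{equation}

\begin{lemma}
\label{l.kernel}
{\rm(i)} Equation \eqref{eq.kernel} has a unique bounded solution with values in $\bbh$. For each Borel set $I$, $\int_Im(x)\,dx$ is the Stieltjes transform of a measure $\rho_{f,I}$ of mass $|I|$. The measure $\rho_f$ is symmetric.

{\rm(ii)} For all kernels $f,f'$, $W_2(\rho_f,\rho_{f'})\le\sqrt2\,\|\sqrt f-\sqrt{f'}\|_2$.

{\rm(iii)} If $f_n$ are kernels with $\|f_n-f\|_\square\to0$, then $W(\rho_{f_n},\rho_f)\to0$.
\end{lemma}

\begin{proof}
Let $m,\tilde m$ be solutions, with imaginary parts $v,\tilde v$, and put $q=|m-\tilde m|$ and $k=\sqrt{v\tilde v}$. Subtract the two equations and apply the Cauchy-Schwarz inequality to get
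\[
q\le\frac{k\,S_fq}{\sqrt{(\eta+S_fv)(\eta+S_f\tilde v)}}\le\frac{k\,S_fq}{\eta+S_fk}.
\]
Thus $\int q^2(\eta+S_fk)/k\le\int qS_fq<\infty$, and \eqref{eq.schur} forces $q=0$. This proves uniqueness.

Suppose that $\|f_n-f\|_\square\to0$ and that $m_n$ solves the equation for $f_n$. Then $|m_n|\le1/\eta$. Let $m$ be the weak-$*$ limit of a subsequence. Along it, $S_fm_n\to S_fm$ a.e. Also $(S_{f_n}-S_f)m_n\to0$ and $d_{f_n}\to d_f$ in $L^1$, by cut norm convergence. So the right-hand sides of the equations converge boundedly in measure, and $m$ solves \eqref{eq.kernel}. By uniqueness, the whole sequence converges to $m$ in $L^1$.

For step kernels, Lemma~\ref{l.dyson} provides solutions that are Stieltjes transforms. Approximating $f$ in $L^1$ by step kernels, we obtain existence and the measures $\rho_{f,I}$. Their mass is $|I|$, because \eqref{eq.kernel} shows that $-\ii\eta\,m(x)\to1$ boundedly for $z=\ii\eta$, $\eta\to\infty$. By uniqueness, the solution at $-\bar z$ is $-\bar m$, which gives the symmetry. We have proved (i), and also that $\rho_{f_n}\to\rho_f$ weakly under the hypothesis of (iii).

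For (ii), suppose first that $f,f'\le M$. Let $f_{ij}$ be the average of $f$ over the $(i,j)$ cell of the $n\times n$ grid for $i\ne j$, and let $f_{ii}=0$. Let $H_n[f]$ be the symmetric matrix with entries
\[
\sqrt{f_{ij}/n}\;Z_{ij}\quad(i<j),\qquad\kappa\Bigl(\frac1n\sum_jf_{ij}\Bigr)^{1/2}Z_i\quad(i=j),
\]
where the $Z_{ij},Z_i$ are independent standard Gaussians. Apply Lemmas~\ref{l.smooth}, \ref{l.free} and \ref{l.average} with $S=(f_{ij}/M)$, and rescale by $\sqrt{M/n}$. Together with the weak continuity just proved, this shows that
\begin{equation}
\label{eq.gaussmodel}
\eesd(H_n[f])\to\rho_f\quad\text{weakly}.
\end{equation}
Using the same Gaussians for $f'$, we get from Fact~\ref{f.HW} that
\[
W_2\bigl(\eesd(H_n[f]),\eesd(H_n[f'])\bigr)^2\le\frac2{n^2}\sum_{i,j}\Bigl(\sqrt{f_{ij}}-\sqrt{f'_{ij}}\Bigr)^2.
\]
Since $W_2$ is weakly lower semicontinuous, (ii) follows by letting $n\to\infty$. Truncation extends it to all kernels. Taking $f'=0$ gives $\int x^2d\rho_f\le2\|f\|_1$, which upgrades the weak convergence to (iii).
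\end{proof}

\begin{proof}[Proof of Theorem \ref{t.scaling}]
Write $\vep=\vep_N$, and let $\tilde f_N$ be the step kernel of $S/\vep$. The images of $\mu[0,S]$ and $\nu[0,S]$ under $x\mapsto(N\vep)^{-1/2}x$ are $\mu_{\tilde f_N}$ and $\nu_{\tilde f_N}$. Let $H=A$ if $\kappa=0$ and $H=\Delta-D$ if $\kappa=1$. Theorems~\ref{t.adj} and \ref{t.lap} with $B=0$, and Fact~\ref{f.HW}, give
\begin{equation}
\label{eq.master}
\E\,W\Bigl(\esd\bigl((N\vep)^{-1/2}H\bigr),\rho_{\tilde f_N}\Bigr)\le\frac{C+\|P\|_{\rm tr}/N}{\sqrt{N\vep}}.
\end{equation}

(a) We have $\|P\|_{\rm tr}/N\le\|P\|_{\rm HS}/\sqrt N=o(\sqrt{N\vep})$ and $\|\tilde f_N-f_N\|_1=\sum_{i,j}p_{ij}^2/(N^2\vep)\to0$. The claim follows from \eqref{eq.master} and Lemma~\ref{l.kernel}(iii).

(b) Let $M=\max f$, and let $f^{(k)}$ be the average of $f$ over the dyadic squares of side $2^{-k}$. The matrix of values of $f^{(k)}-f^{(k-1)}$ at the points $(\frac iN,\frac jN)$ has rank at most $2^k$ and Hilbert-Schmidt norm at most $C_fN2^{-k}$. Its trace norm is therefore at most $C_fN2^{-k/2}$. Summing over $k$ and removing the diagonal, we get $\|P\|_{\rm tr}\le C_fN\vep$.

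Put $f^\vep=f(1-\vep f)$. Then $\|\sqrt{\tilde f_N}-\sqrt{f^\vep}\|_2^2\le\|\tilde f_N-f^\vep\|_1\le C_f/N$. So \eqref{eq.master} and Lemma~\ref{l.kernel}(ii) give
\begin{equation}
\label{eq.feps}
\E\,W\Bigl(\esd\bigl((N\vep)^{-1/2}H\bigr),\rho_{f^\vep}\Bigr)\le C_f(N\vep)^{-1/2}.
\end{equation}
By the same lemma, $W(\rho_f,\rho_{f^\vep})\le\sqrt2M^{3/2}\vep$. This proves the upper bounds.

For large $N$ the hypotheses of Theorem~\ref{t.sharp}(a) hold, and $\bar d/d_*$ is bounded away from $0$. Since $\nu_f$ is symmetric and $\|P\|_{\rm tr}/N\to0$, that theorem, Fact~\ref{f.HW} and the convexity of $W$ give
\begin{equation}
\label{eq.low1}
\mathcal E_N^\Delta\ge c_f(N\vep)^{-1/2}.
\end{equation}
Next, let $\kappa=1$ and let $M_k[f]=n^{-1}\E\Tr H_n[f]^{2k}$. This is a homogeneous polynomial of degree $k$ in the $f_{ij}$ with non-negative coefficients. Since $(1-\vep M)f\le f^\vep\le f$, Fact~\ref{f.buch} gives
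\[
0\le M_k[f]-M_k[f^\vep]\le k\vep M\,(2k-1)!!\,(2M)^k.
\]
Also $M_1[f]-M_1[f^\vep]\to2\vep\|f\|_2^2$ as $n\to\infty$. Expand the bounded $1$-Lipschitz function $(1-\cos tx)/t$ in a power series and use \eqref{eq.gaussmodel}. For $t>0$ with $t^2M\le1$, we obtain
\[
W(\nu_f,\nu_{f^\vep})\ge\vep t\|f\|_2^2-\frac{\vep M}t\sum_{k\ge2}\frac{(t^2M)^k}{(k-1)!}\ge\vep t\bigl(\|f\|_2^2-2M^3t^2\bigr).
\]
Fixing $t$ small and using \eqref{eq.feps}, we get $\mathcal E^\Delta_N\ge c_f\vep-C_f(N\vep)^{-1/2}$. Together with \eqref{eq.low1}, this proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ac}]
(a) For $\kappa=0$ the equation reads $-1/m=z+S_fm$, so $v=|m|^2(\eta+S_fv)$. By \eqref{eq.schur} with $q=|m|$ and $k=v$, we have $\int|m|\,S_f|m|\le1$. Since $|z||m|\le1+|m|\,S_f|m|$, it follows that $|g_{\mu_f}(z)|\le2/|z|$. Stieltjes inversion gives the density bound.

Now take $z=\ii\eta$. By symmetry $m=\ii v$, and $v(\eta+S_fv)=1$. Put $h_\eta=\eta v$. For every $I$,
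\[
\int_Ih_\eta=\int\frac{\eta^2}{x^2+\eta^2}\,\rho_{f,I}(dx)
\]
is increasing in $\eta$. So along $\eta=1/n$ the functions $h_\eta$ decrease a.e.\ to a limit $h$, and $\int h=\mu_f(\{0\})$.

Let $\pi_\eta$ be the measure on $[0,1]^2$ with density $v(x)f(x,y)v(y)$. Both its marginals have density $1-h_\eta$. For every $I$,
\begin{equation}
\label{eq.hall}
|I|-\int_Ih_\eta=\pi_\eta\bigl(I\times\mathcal N(I)\bigr)\le|\mathcal N(I)|.
\end{equation}
Hence $\mu_f(\{0\})\ge|I|-|\mathcal N(I)|$. Take $I=\{h>0\}$. For a.e.\ $y\in\mathcal N(I)$,
\[
\int_Iv(x)f(x,y)v(y)\,dx=\frac{\int_If(x,y)h_\eta(x)\,dx}{\eta^2+\int_0^1f(x,y)h_\eta(x)\,dx}\to1,
\]
because the numerator and the denominator both tend to $\int_If(x,y)h(x)\,dx>0$. So for this $I$, equality holds in \eqref{eq.hall} in the limit.

(b) Let $\kappa=1$. On $\{d_f=0\}$ we have $m=-1/z$, which contributes $|\{d_f=0\}|\,\delta_0$. Elsewhere, $\Im m(x)/\pi$ is the Poisson integral of a Gaussian density, so it is at most $(2\pi d_f(x))^{-1/2}$. For $I_n=\{d_f>1/n\}$, the measure $\rho_{f,I_n}$ thus has a density that is at most $\int_{I_n}(2\pi d_f)^{-1/2}$. These measures increase to $\rho_{f,\{d_f>0\}}$, and the claim follows.
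\end{proof}

\section{Applications}
\label{sec:appl}

\subsection{Constrained random graphs}

The graph of maximal entropy with prescribed expected degrees $k_1,\ldots,k_N$ has independent edges, with probabilities of the form $x_ix_j/(1+x_ix_j)$. Its adjacency spectrum is found in \cite[Section 5.1]{CHHS} under the assumption $\max_ik_i=o(\sqrt N)$, which makes these probabilities factorize asymptotically. Theorems~\ref{t.adj} and \ref{t.lap} apply to this graph as they stand, for both matrices and with no condition on the degrees.

\subsection{Chung-Lu graphs and social networks}

Let $R,R_1,R_2,\ldots$ be i.i.d.\ non-negative weights with $\E R=1$, independent of $Z$. Given the weights, let $p_{ij}=\min(1,\vep_NR_iR_j)$ for $i\ne j$. The adjacency matrix for bounded weights is treated in \cite{CHHS}, and a related spatial model with Pareto weights in \cite{CHMS}. A finite mean turns out to be enough for both matrices.

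\begin{prop}
Let $\vep_N\to0$ and $N\vep_N\to\infty$. For almost every realization of the weights, $\mathcal E_N^A\to0$ and $\mathcal E_N^\Delta\to0$ with $f(x,y)=r(x)r(y)$, where $r$ is the quantile function of $R$. The limits have Stieltjes transforms $\E[(\kappa\sqrt RZ-z-Rk)^{-1}]$, where $k\in\bbh$ is the unique solution of
\[
k=\E\bigl[R\,(\kappa\sqrt RZ-z-Rk)^{-1}\bigr].
\]
Both limits are absolutely continuous if and only if $R>0$ a.s.
\end{prop}

\begin{proof}
Label the vertices in increasing order of weight. The empirical quantile function $r_N$ converges to $r$ in $L^1$ a.s. So $q_N(x,y)=r_N(x)r_N(y)$ converges to $f$ in $L^1$, and is uniformly integrable. Off the diagonal cells, $f_N=\min(q_N,1/\vep_N)$. Hence $\|f_N-f\|_1\to0$ and
\[
\frac1{N^2\vep_N}\sum_{i,j}p_{ij}^2\le\int q_N\min(1,\vep_Nq_N)\to0.
\]
Theorem~\ref{t.scaling}(a) applies. Since $S_fm=r\int rm$, equation \eqref{eq.kernel} reduces to the stated one for $k=\int rm$. By Theorem~\ref{t.ac}, the singular part of each limit is $|\{r=0\}|\,\delta_0$.
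\end{proof}

\appendix

\section{Basic facts}
\label{sec:facts}

We write $\|\cdot\|_{\rm tr}$ and $\|\cdot\|_{\rm HS}$ for the trace norm and the Hilbert-Schmidt norm, so that $\|M\|_{\rm tr}\le\sqrt{{\rm rank}\,M}\,\|M\|_{\rm HS}$. The first fact consists of the Lidskii and Hoffman-Wielandt inequalities \cite{Bhatia}.

\begin{fact}
\label{f.HW}
For real symmetric $N\times N$ matrices $H,H'$,
\[
W(\esd(H),\esd(H'))\le\frac{\|H-H'\|_{\rm tr}}N,\qquad W_2(\esd(H),\esd(H'))^2\le\frac{\|H-H'\|_{\rm HS}^2}N.
\]
\end{fact}

The next fact is Esseen's mean central limit theorem, with the constant of \cite{Gold}.

\begin{fact}
\label{f.esseen}
Let $X_k$ be finitely many independent centered variables with total variance $\sigma^2>0$. The distance $W$ between the laws of $\sum_kX_k$ and $\sigma Z$ is at most $\sigma^{-2}\sum_k\E|X_k|^3$. In particular, it is at most $1$ if all $|X_k|\le1$.
\end{fact}

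\begin{fact}[\cite{EH}]
\label{f.EH}
A holomorphic self-map of a bounded domain in $\mathbb C^N$ whose image is at positive distance from the boundary has a unique fixed point.
\end{fact}

\begin{fact}[\cite{Buch}]
\label{f.buch}
A centered Gaussian real symmetric matrix $H$ satisfies $\E\Tr H^{2k}\le(2k-1)!!\,\Tr[(\E H^2)^k]$.
\end{fact}

The following is an integration by parts formula for smoothed sums of Bernoulli variables.

\begin{fact}
\label{f.score}
Let $Y=\sum_kA_k$ be a finite sum of independent Bernoulli variables, with $\Var\,Y=\sigma^2$. Let $\zeta=\zeta'+\zeta''$, where $\zeta'$ is uniform on $[0,1]$, $\zeta''$ has density $\ell(x)=\frac12e^{-|x|}$, and all variables are independent. There is a real function $\xi$ of $(A_k)$ and $\zeta$ such that $\E\xi^2\le C/(1+\sigma^2)$ and
\[
\E\,\psi'(Y+\zeta)=-\E[\xi\,\psi(Y+\zeta)]
\]
for every bounded $C^1$ function $\psi$ with bounded derivative.
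\end{fact}

\begin{proof}
Put $\chi(y)=\E\psi(y+\zeta'')$ and $\nabla\chi(y)=\chi(y+1)-\chi(y)$. Then $\E\psi'(Y+\zeta)=\E\nabla\chi(Y)$. For $l\in\{0,1\}$, the function $h_l(x)=\ell(x-l)/\int_0^1\ell(x-y)\,dy$ takes values in $[0,3]$, and
\[
\chi(y+l)=\E[h_l(\zeta)\psi(y+\zeta)].
\]
If $\sigma\le1$, take $\xi=h_0(\zeta)-h_1(\zeta)$. Otherwise put $p_k=\E A_k$, $X_k=A_k-p_k$ and $Y_k=Y-A_k$. Then
\begin{align*}
\E[X_k\chi(Y+l)]&=p_k(1-p_k)\,\E\nabla\chi(Y_k+l),\\
\E\nabla\chi(Y)&=(1-p_k)\,\E\nabla\chi(Y_k)+p_k\,\E\nabla\chi(Y_k+1).
\end{align*}
Hence $\sigma^2\E\nabla\chi(Y)=\sum_k\E[X_k((1-p_k)\chi(Y)+p_k\chi(Y+1))]$. Take
\[
\xi=-\sigma^{-2}\sum_kX_k\bigl[(1-p_k)h_0(\zeta)+p_kh_1(\zeta)\bigr],
\]
which satisfies $\E\xi^2\le9/\sigma^2$.
\end{proof}

\begin{fact}
\label{f.thin}
Let $s_k\in[0,1]$ and $d\ge0$ satisfy $\sum_ks_k\ge d-1$, and let $\theta_k$ be i.i.d.\ Bernoulli with mean $t$. Then $\E(1+\sum_k\theta_ks_k)^{-1}\le C/(1+td)$.
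\end{fact}

\begin{proof}
The sum has mean $\lambda\ge td-1$ and variance at most $\lambda$. By Chebyshev's inequality, the expectation is at most $\min(1,6/\lambda)$.
\end{proof}

The last fact is a standard identity from the Fourier analysis of Boolean functions.

\begin{fact}
\label{f.var}
Let $\varphi$ be a real function of the graph, and let $\nabla_e\varphi=\varphi|_{A_e=1}-\varphi|_{A_e=0}$. Let $\mathcal F_t$ be generated by a random set of pairs, which contains each pair independently with probability $t$, and by the values of $A_e$ on this set. Then
\[
\Var\,\varphi=\int_0^1\sum_es_e\,\E\bigl[\E[\nabla_e\varphi\mid\mathcal F_t]^2\bigr]\,dt.
\]
\end{fact}

\begin{proof}
Expand $\varphi=\sum_T\hat\varphi(T)\prod_{e\in T}X_e/\sqrt{s_e}$, over sets $T$ of pairs with $s_e>0$. By orthonormality, the term of $e$ equals $\sum_{T\ni e}t^{|T|-1}\hat\varphi(T)^2$. Summing and integrating gives $\sum_{T\ne\emptyset}\hat\varphi(T)^2$.
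\end{proof}

\begin{thebibliography}{99}

\bibitem{AEK1} O.~Ajanki, L.~Erd\H{o}s and T.~Kr\"uger. Universality for general Wigner-type matrices. \emph{Probab. Theory Related Fields} 169, 2017.

\bibitem{AEK2} O.~Ajanki, L.~Erd\H{o}s and T.~Kr\"uger. Quadratic vector equations on complex upper half-plane. \emph{Mem. Amer. Math. Soc.} 261, 2019.

\bibitem{BBvH} A.~S.~Bandeira, M.~T.~Boedihardjo and R.~van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234, 2023.

\bibitem{Bhatia} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem{BGT} S.~G.~Bobkov, F.~G\"otze and A.~N.~Tikhomirov. On concentration of empirical measures and convergence to the semi-circle law. \emph{J. Theoret. Probab.} 23, 2010.

\bibitem{BCHHK} P.~Bourgade, G.~Cipolloni, J.~Henheik, J.~Huang and A.~Knowles. Bulk universality for Erd\H{o}s-R\'enyi graphs with diverging mean degree. arXiv:2612.28928.

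\bibitem{BvH} T.~Brailovskaya and R.~van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34, 2024.

\bibitem{BDJ} W.~Bryc, A.~Dembo and T.~Jiang. Spectral measure of large random Hankel, Markov and Toeplitz matrices. \emph{Ann. Probab.} 34, 2006.

\bibitem{Buch} A.~Buchholz. Operator Khintchine inequality in non-commutative probability. \emph{Math. Ann.} 319, 2001.

\bibitem{CHHS} A.~Chakrabarty, R.~S.~Hazra, F.~den Hollander and M.~Sfragara. Spectra of adjacency and Laplacian matrices of inhomogeneous Erd\H{o}s-R\'enyi random graphs. \emph{Random Matrices Theory Appl.} 10, 2021. arXiv:1807.10112.

\bibitem{CH} A.~Chatterjee and R.~S.~Hazra. Spectral properties for the Laplacian of a generalized Wigner matrix. arXiv:2011.07912.

\bibitem{Cha} S.~Chatterjee. A simple invariance theorem. arXiv:math/0508213.

\bibitem{CHMS} A.~Cipriani, R.~S.~Hazra, N.~Malhotra and M.~Salvi. The spectrum of dense kernel-based random graphs. Preprint, 2025.

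\bibitem{CGP} B.~Collins, A.~Guionnet and F.~Parraud. On the operator norm of non-commutative polynomials in deterministic matrices and iid GUE matrices. \emph{Camb. J. Math.} 10, 2022.

\bibitem{EH} C.~J.~Earle and R.~S.~Hamilton. A fixed point theorem for holomorphic mappings. \emph{Proc. Sympos. Pure Math.} 16, 1970.

\bibitem{Gold} L.~Goldstein. Bounds on the constant in the mean central limit theorem. \emph{Ann. Probab.} 38, 2010.

\bibitem{HRS} J.~W.~Helton, R.~Rashidi Far and R.~Speicher. Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints. \emph{Int. Math. Res. Not.}, 2007.

\bibitem{HL} J.~Huang and B.~Landon. Spectral statistics of sparse Erd\H{o}s-R\'enyi graph Laplacians. arXiv:1510.06390.

\bibitem{KR} T.~Kr\"uger and D.~Renfrew. Singularity degree of structured random matrices. arXiv:2108.08811.

\bibitem{MSY} T.~Mai, R.~Speicher and S.~Yin. The free field: zero divisors, Atiyah property and realizations via unbounded operators. arXiv:1805.04150.

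\bibitem{Pastur} L.~A.~Pastur. On the spectrum of random matrices. \emph{Theoret. Math. Phys.} 10, 1972.

\bibitem{Shl} D.~Shlyakhtenko. Random Gaussian band matrices and freeness with amalgamation. \emph{Int. Math. Res. Not.}, 1996.

\bibitem{Tropp} J.~A.~Tropp. Universality laws for random matrices via exchangeable counterparts. arXiv:2603.05803.

\bibitem{Zhu} Y.~Zhu. A graphon approach to limiting spectral distributions of Wigner-type matrices. arXiv:1806.11246.

\end{thebibliography}

\end{document}
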